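\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\hc}{\hat c}
\newcommand{\bG}{\overline G}

\begin{document}

\title{Boundedness of hybrid Landau--Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

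\begin{abstract}
We show that the non-geometric massless good hybrid Landau--Ginzburg models of central charge $\hat c=3$ fall into finitely many families, apart from \'etale quotients of products with a K3 or an abelian surface. In every central charge, the same finiteness holds for models whose base has big anticanonical class, for instance a toric variety. This extends a theorem of Kreuzer and Skarke, in which the base is a point. We also show that the rationally connected bases of all good hybrid models of a given central charge are bounded in codimension one.
\end{abstract}

\keywords{Hybrid models, boundedness, vanishing cycles, generalized pairs}
\subjclass[2020]{14J32, 14J10, 14E30, 32S35}
\maketitle

\section{Introduction}

All varieties are defined over $\bC$.

A \emph{hybrid model} is a family of quasi-homogeneous singularities over a compact base. In its simplest form it consists of a graded vector bundle on a projective manifold $B$, with rational weights $q_1,\dots,q_N$ called \emph{charges}, and a function $W$ of weight one on the total space $Y$. It is \emph{good} if $K_Y$ is numerically trivial and the critical locus of $W$ is the zero section. Its \emph{central charge} is
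\[
\hc=\dim B+\sum_{i=1}^N(1-2q_i).
\]
Such models occur as phases of gauged linear sigma models \cite{Wit}. The good ones were singled out by Bertolini, Melnikov and Plesser \cite{BMP} as a source of $(2,2)$ superconformal field theories. They behave like Calabi--Yau manifolds of dimension $\hc$, and $\hc=3$ is the case relevant to string compactification. Definition \ref{def} also allows fractional bundles, as in the hybrid phase of the intersection of two cubics in $\bP^5$.

There are two extreme cases. If $N=0$, then $B$ is a Calabi--Yau manifold, and finiteness is a famous open problem already for threefolds. If $B$ is a point, then $W$ is an isolated singularity, and Kreuzer and Skarke \cite{KS} proved that only finitely many systems of charges $q_i<\frac12$ have a given central charge. It is natural to ask what happens in between.

Two sources of infinitely many families must be set aside. First, one can take products with K3 or abelian surfaces. Second, one can add a pair of massive fields: for a line bundle $A$ on $B$, add $A\oplus A^{-1}$ to the bundle and $xy$ to $W$. This changes neither goodness nor $\hc$. We call a model \emph{massless} if
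\[
q_i+q_j<1\quad\text{for all } i\neq j .
\]
For a good model this says that all charges are less than $\frac12$, except that one of them may equal $\frac12$.

\begin{ques}\label{question}
Fix $\hc$. Do the massless good hybrid models of central charge $\hc$ form finitely many families, once Calabi--Yau factors of the base are excluded?
\end{ques}

The closest earlier work that we know, besides \cite{KS}, is of two kinds. If $\sum q_i=1$, then $W$ defines a variety fibred in Calabi--Yau hypersurfaces, and boundedness of fibred Calabi--Yau varieties has been studied since Gross \cite{Gro}; see \cite{BDCS, FHS}. For general charges there is no such variety to work with. If $B$ is a curve, a hybrid model is a quasimap to a GIT quotient, and quasimaps of fixed degree are bounded by \cite{CKM}. We know of no general finiteness theorem for hybrid models.

Our first result answers Question \ref{question} for $\hc=3$.

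\begin{thm}\label{main}
Consider the massless good hybrid models with $\hc=3$ and with at least one charge less than $\frac12$. Those whose base is neither a K3 surface nor an abelian surface form a bounded family. Each of the others becomes, on a finite \'etale cover, the product of its base with one isolated singularity.
\end{thm}

The condition on the charges only excludes the case of a single field of charge $\frac12$, which is another way of writing a double cover of a threefold with numerically trivial canonical class. Theorem \ref{main} comes from the following statement, valid in every central charge.

\begin{thm}\label{main2}
Fix a rational number $\hc$. The massless good hybrid models of central charge $\hc$ whose base $B$ satisfies one of the following conditions form a bounded family:
\begin{enumerate}
\item $\dim B\le 2$, and $B$ is neither a K3 surface nor an abelian surface;
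\item $-K_B$ is big.
\end{enumerate}
In particular, they fall into finitely many deformation classes.
\end{thm}

Condition (2) holds for all smooth projective toric varieties, which are unbounded in each dimension at least two. Neither the base, nor the number of fields, nor the charges, nor the bundle is fixed in advance.

The proof has two independent parts. The first concerns the base and allows massive fields.

\begin{thm}\label{base}
Fix $\hc$. There is a number $\epsilon=\epsilon(\hc)>0$ such that the base $B$ of every good hybrid model of central charge $\hc$ carries a generalized $\epsilon$-lc pair $(B,\Delta+M)$ with $K_B+\Delta+M\equiv0$. The bases satisfying condition (1) or (2) of Theorem \ref{main2} are bounded, and the rationally connected bases are bounded in codimension one.
\end{thm}

The second concerns the bundle and the potential.

\begin{thm}\label{relative}
Fix $\hc$ and a bounded set $\mathcal D$ of smooth projective varieties. The massless good hybrid models of central charge $\hc$ with base in $\mathcal D$ form a bounded family.
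\end{thm}

We do not settle Question \ref{question} in full for $\hc>3$. For a rationally connected base of dimension at least three with $-K_B$ not big, we only bound the base in codimension one; see Remark \ref{rest}. Bases with orbifold points are not considered.

\section{Preliminaries}

\subsection{Hybrid models}
Let $N\ge1$ and $q_1,\dots,q_N\in\bQ\cap(0,1)$. Give the coordinate $x_i$ of $U=\bC^N$ the weight $q_i$, and let $\Pi$ be the space of polynomials of weight one. Let $G\subset\GL(U)$ be the group preserving the grading; it is a product of general linear groups. The element $J=\operatorname{diag}(e^{2\pi\sqrt{-1}q_i})$ is central in $G$ and acts trivially on $\Pi$. Its order $d$ is the common denominator of the $q_i$. Put $\bG=G/\langle J\rangle$.

Let $P$ be a principal $\bG$-bundle on a variety $B$. A \emph{chart} is a connected affine \'etale $B_0\to B$ with a trivialization of $P$. On a chart, a section $W$ of $P\times^{\bG}\Pi$ is a function on $B_0\times U$. Write $dx=dx_1\wedge\dots\wedge dx_N$. Since $J$ fixes $(dx)^{\otimes d}$, there is a $\bQ$-line bundle $L$ on $B$ such that $L^{\otimes d}$ is generated by $(dx)^{\otimes d}$ on each chart.

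\begin{definition}\label{def}
A \emph{hybrid model} with charges $q_1,\dots,q_N$ is a triple $(B,P,W)$ as above, where $B$ is a smooth connected projective variety. It is \emph{good} if
\begin{enumerate}
\item on each chart, the set of critical points of $W\colon B_0\times U\to\bC$ is $B_0\times\{0\}$, and
\item $K_B+L\equiv0$.
\end{enumerate}
\end{definition}

If $P$ lifts to a $G$-bundle, with associated vector bundle $X$, then $L=\det X^\vee$, and $K_B+L$ pulls back to the canonical class of the total space of $X$. Note that (1) involves the derivatives of $W$ along the base. The individual polynomials $W_b\in\Pi$ may have non-isolated singularities.

\begin{example}
Let $\{f_1=f_2=0\}\subset\bP^5$ be a smooth complete intersection of two cubics. Then $W=p_1f_1+p_2f_2$ on $\OO_{\bP^1}(-\frac13)^{\oplus6}$ is a massless good model with $\hc=3$.
\end{example}

\subsection{Charges}
Suppose that $w\in\Pi$ has an isolated singularity. Its Milnor number is $\mu=\prod(q_i^{-1}-1)$. By \cite{KSa}, after a graded change of coordinates, $w$ is the sum of a non-degenerate quadratic form and an isolated singularity in the remaining variables, whose weights are less than $\frac12$. The weights of the quadratic variables are symmetric under $q\mapsto1-q$, so these variables affect neither $\mu$ nor $\sum(1-2q_i)$.

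\begin{thm}[\cite{KS}]\label{KS}
For each number $c$, there are only finitely many systems of weights $0<q_i<\frac12$ with $\sum(1-2q_i)=c$ for which $\Pi$ contains an isolated singularity.
\end{thm}

\begin{lem}\label{charges}
Let $(B,P,W)$ be a good hybrid model of central charge $\hc$.
\begin{enumerate}
\item For general $b\in B$, the polynomial $W_b$ has an isolated singularity.
\item We have $\dim B\le\hc$, and $\mu$ is bounded in terms of $\hc$.
\item If the model is massless, then $q_i\le\frac12$ for all $i$, and $(q_1,\dots,q_N)$ lies in a finite set depending only on $\hc$.
\end{enumerate}
\end{lem}

\begin{proof}
On a chart, let $\Sigma$ be a component of $\{\partial_{x_1}W=\dots=\partial_{x_N}W=0\}$ dominating $B_0$. Then $W=\sum q_ix_i\partial_{x_i}W$ vanishes on $\Sigma$. At a general point of $\Sigma$, the tangent space of $\Sigma$ and the vertical directions span the tangent space of $B_0\times U$, and $dW$ kills both. Hence $\Sigma=B_0\times\{0\}$, which proves (1).

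The splitting above gives $\sum(1-2q_i)\ge0$. Thus $\sum(1-2q_i)=\hc-\dim B$ takes finitely many values, and (2) follows from Theorem \ref{KS}.

A charge $q_i>\frac12$ belongs to a quadratic variable, so $1-q_i$ is also a charge. This is impossible in a massless model. Such a model has at most one charge equal to $\frac12$, and Theorem \ref{KS} applies to the others.
\end{proof}

\subsection{Bounded families}
A set of projective varieties is \emph{bounded} (resp.\ \emph{bounded in codimension one}) if its members are isomorphic (resp.\ isomorphic in codimension one) to fibres of one projective morphism of schemes of finite type.

A set of hybrid models is \emph{bounded} if it involves finitely many systems of charges and, for each system, its members are fibres of one triple $(\mathcal B\to S,\mathcal P,\mathcal W)$, with $S$ of finite type and $\mathcal B\to S$ smooth and projective. Goodness is an open condition on $S$. Indeed, the critical points off the zero section define a closed subset of a weighted projective bundle over $\mathcal B$, and numerical triviality is locally constant. So a bounded set of good models meets finitely many deformation classes.

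\subsection{Generalized pairs}
We use generalized pairs \cite{BZ} only on a smooth projective variety $B$. Such a pair $(B,\Delta+M)$ consists of a $\bQ$-divisor $\Delta\ge0$, a projective birational morphism $\pi\colon B'\to B$ with $B'$ smooth, and a nef $\bQ$-divisor $M'$ on $B'$ with $M=\pi_*M'$. Write
\[
K_{B'}+\Delta'+M'=\pi^*(K_B+\Delta+M),
\]
and choose $\pi$ so that $\Delta'$ has simple normal crossing support. The pair is \emph{generalized $\epsilon$-lc} if all coefficients of $\Delta'$ are at most $1-\epsilon$.

\begin{thm}\label{known}
Fix $n$ and $\epsilon>0$.
\begin{enumerate}
\item \cite[Theorem 6.9]{Ale} The projective surfaces $B$ with $K_B\not\equiv0$ that carry an $\epsilon$-lc pair $(B,\Delta)$ with $-(K_B+\Delta)$ nef are bounded.
\item \cite[Theorem 1.1]{Bir21} The projective $n$-folds $B$ that carry an $\epsilon$-lc pair $(B,\Delta)$ with $-(K_B+\Delta)$ ample are bounded.
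\item \cite{Bir23} The rationally connected projective $n$-folds $B$ that carry a generalized $\epsilon$-lc pair with $K_B+\Delta+M\sim_\bQ0$ are bounded in codimension one.
\end{enumerate}
\end{thm}

Part (3) is used only for the last assertion of Theorem \ref{base}.

\subsection{Vanishing cycles}\label{hodge}
Let $W$ be a non-constant function on a smooth variety $Y$, and let $\cG=\bigoplus_{k\ge0}\OO_Y\,\partial_t^k\delta$ be the $D$-module of its graph. The function $t$ and a vector field $v$ on $Y$ act by
\begin{align*}
t\cdot g\,\partial_t^k\delta&=Wg\,\partial_t^k\delta-kg\,\partial_t^{k-1}\delta,\\
v\cdot g\,\partial_t^k\delta&=v(g)\,\partial_t^k\delta-v(W)g\,\partial_t^{k+1}\delta .
\end{align*}
Put $F_p\cG=\bigoplus_{k\le p}\OO_Y\partial_t^k\delta$. Let $V^\bullet\cG$ be the Kashiwara--Malgrange filtration, indexed so that $\partial_tt-\beta$ is nilpotent on $\gr_V^\beta$. We need the following facts.

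\smallskip
(H1) \cite{Sai88} For $\beta<1$, the module $\gr_V^\beta$ is supported on the critical locus of $W$. Up to a shift of $F$, the filtered modules $\bigoplus_{0<\beta<1}\gr_V^\beta$ and $\gr_V^0$ underlie the non-unipotent and the unipotent part of the mixed Hodge module of vanishing cycles. Their weight filtrations are shifts of the monodromy filtration of the nilpotent part of $\partial_tt$. If this nilpotent part is zero, then both are pure, with a polarization that is functorial for isomorphisms of $(Y,W)$.

\smallskip
(H2) \cite{Sai94, MP} If $W$ is an isolated quasi-homogeneous singularity, then its minimal exponent is $\gamma=\sum q_i$. In particular, $\partial_t^p\delta\notin V^{>\gamma-p}$ for $p=\lfloor\gamma\rfloor$. For arbitrary $W$, the $V$-filtration and the vanishing cycles commute with restriction to a general fibre of a smooth morphism $Y\to B_0$.

\smallskip
(H3) \cite{Sai91, CKS} Let $\cM$ be a polarized pure Hodge module with strict support a smooth variety $B_0$, viewed as a right $D$-module. Let $E$ be the smallest non-zero Hodge subbundle of its generic variation of Hodge structure. Then the lowest Hodge piece of $\cM$ is the sheaf of sections of $\omega_{B_0}\otimes E$ that are locally square integrable on $B_0$ for the Hodge metric.

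\smallskip
(H4) \cite{Sch, CKS} The Hodge metric on $E$ has semipositive curvature. Suppose that the variation is defined off a normal crossing divisor $\{z_1\cdots z_l=0\}$, with quasi-unipotent monodromy. Let $s$ be a meromorphic section of $E$ which, off the divisor, generates the part of $E$ lying in a direct summand of the complex variation. Then
\[
\log\|s\|=-\sum r_i\log|z_i|+O\bigl(\log\bigl|\log|z_1\cdots z_l|\bigr|\bigr),
\]
where $r_i\in\bQ$ and one of $e^{\pm2\pi\sqrt{-1}r_i}$ is an eigenvalue of the monodromy around $z_i=0$.

\section{Boundedness of the bases}

In this section we prove Theorem \ref{base}.

\subsection{Sketch of the proof}
The vanishing cycles of $W$ are supported on $B$. We show that they are pure, and that $K_B+L$ is a summand of their lowest Hodge piece. The Hodge metric then writes $L$ as a boundary plus a nef part. Square integrability makes the resulting pair klt, and the bound on the Milnor number makes it $\epsilon$-lc.

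This follows the pattern of Kawamata's subadjunction \cite{Kaw}. The lowest Hodge piece of vanishing cycles was used by Schnell and Yang \cite{SY} to study centres of minimal exponent. Estimating the $V$-filtration by an Euler field is a standard device from the theory of $b$-functions.

\subsection{The lowest Hodge piece}
Fix a good model and a chart $B_0$. Put
\[
Y=B_0\times U,\qquad\gamma=\sum q_i,\qquad p=\lfloor\gamma\rfloor,\qquad\alpha=\gamma-p .
\]

\begin{lem}\label{lowest}
For $0\le\beta<1$, the operator $\partial_tt$ is semisimple on $\gr_V^\beta$, and $F_{p-1}\gr_V^\beta=0$. Moreover, $F_p\gr_V^\alpha$ is a free $\OO_{B_0}$-module of rank one, generated by the class of $\partial_t^p\delta$.
\end{lem}

\begin{proof}
Let $\theta=\sum q_ix_i\partial_{x_i}$, so that $\theta(W)=W$. For a function $g$ of weight $e$ on $Y$, the formulas of Section \ref{hodge} give
\begin{equation}\label{euler}
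(\theta+\partial_tt)\,g\,\partial_t^k\delta=(e-k)\,g\,\partial_t^k\delta .
\end{equation}
So $\theta+\partial_tt$ is semisimple on $\cG$, and hence on each $\gr_V^\beta$.

Let $\beta<1$. By goodness and (H1), the module $\gr_V^\beta$ is supported on $B_0\times\{0\}$. By Kashiwara's equivalence it equals $\bigoplus_{\nu\in\mathbb N^N}\partial_x^\nu\mathcal N$, where $\mathcal N$ is the part killed by all $x_i$. The field $\theta$ acts on $\partial_x^\nu\mathcal N$ by $-\gamma-\sum\nu_iq_i$. Thus $\theta$ is semisimple on $\gr_V^\beta$, with eigenvalues at most $-\gamma$. It commutes with $\partial_tt$, so $\partial_tt$ is semisimple too and acts by $\beta$.

Suppose that $g\,\partial_t^k\delta\in V^\beta\setminus V^{>\beta}$ with $\beta<1$. By \eqref{euler}, its class is an eigenvector of $\theta$ with eigenvalue $e-k-\beta$. Hence $\beta\ge e-k+\gamma$. This proves that, in all cases,
\[
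g\,\partial_t^k\delta\in V^{\min\{1,\;e-k+\gamma\}} .
\]
It follows that
\[
F_{p-1}\cG\subset V^1,\qquad F_p\cG\subset V^\alpha,\qquad x_i\,\partial_t^p\delta\in V^{>\alpha}.
\]
Therefore $F_{p-1}\gr^\beta_V=0$ for $\beta<1$, and $F_p\gr_V^\alpha$ is generated over $\OO_{B_0}$ by the class of $\partial_t^p\delta$. This class is non-zero at a general point of $B_0$, by Lemma \ref{charges}(1) and (H2). So its annihilator is zero.
\end{proof}

\subsection{A canonical bundle formula}
Let $m=m(\mu)$ be the least common multiple of the orders of all roots of unity of degree at most $\mu$ over $\bQ$.

\begin{prop}\label{cbf}
The base of a good hybrid model carries a generalized $\frac1m$-lc pair $(B,\Delta+M)$ with $\Delta+M\sim_\bQ L$.
\end{prop}

\begin{proof}
{\bf Step 1.} We construct a metric on $L$ over a dense open set.

On a chart, let $\cM$ be the non-unipotent part of the vanishing cycles if $\alpha\ne0$, and the unipotent part if $\alpha=0$. By Lemma \ref{lowest} and (H1), it is a polarized pure Hodge module on $B_0$. By (H2), its generic variation is defined over $\bQ$ and has rank at most $\mu$. Pass to right modules. By Lemma \ref{lowest}, the part of the lowest Hodge piece of $\cM$ lying in the summand $\gr_V^\alpha$ is
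\[
\omega_Y|_{B_0}=\omega_{B_0}\cdot dx .
\]
This sheaf is torsion free, so it lies in the summand of $\cM$ with strict support $B_0$. Thus $dx$ generically spans a line in the smallest Hodge subbundle. By (H3), for a rational $(\dim B)$-form $\sigma$ on $B_0$,
\begin{equation}\label{L2}
\|dx\|^2\,|\sigma\wedge\bar\sigma|\ \text{ is locally integrable}\iff\sigma\ \text{is regular}.
\end{equation}

Cover $B$ by finitely many charts, and choose a dense open set $B^\circ\subset B$ over which all these Hodge modules are variations of Hodge structure. \'Etale locally, a transition function of $P$ lifts to $G$. The lift is an automorphism of $B_0\times U$ over $B_0$ which carries one local potential to the other. It induces an isomorphism of polarized Hodge modules, and it acts on $dx$ by its determinant. Hence the norms $\|dx\|$ define a hermitian metric on $L|_{B^\circ}$. It is semipositive by (H4).

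\smallskip
{\bf Step 2.} We define the pair.

Let $\pi\colon B'\to B$ be a log resolution of $B\setminus B^\circ$ which is an isomorphism over $B^\circ$. Let $D_i$ be the components of $B'\setminus B^\circ$, and let $r_i$ be the exponent of $dx$ along $D_i$ given by (H4). The local monodromies are quasi-unipotent rational matrices of size at most $\mu$. So $mr_i\in\bZ$.

Put $M'=\pi^*L-\sum r_iD_i$. The local weights of the induced metric on $M'$ are plurisubharmonic off $\sum D_i$. By (H4), their absolute values grow at most like $\log|\log|z_1\cdots z_l||$. So they extend to plurisubharmonic functions with zero Lelong numbers, and $M'$ is nef \cite{Dem}.

Write $K_{B'}=\pi^*K_B+\sum k_iD_i$, and put
\[
\Delta'=\sum(r_i-k_i)D_i,\qquad\Delta=\pi_*\Delta',\qquad M=\pi_*M' .
\]
Then $K_{B'}+\Delta'+M'=\pi^*(K_B+L)$.

\smallskip
{\bf Step 3.} We bound the coefficients.

Apply \eqref{L2} to a local generator $\sigma$ of $\omega_B$. Its pull-back vanishes to order $k_i$ along $D_i$, so integrability gives $r_i-k_i\le1$. Equality is impossible. Indeed, on the smallest Hodge subbundle the logarithmic factor in the norm is bounded below by a positive constant near a general point of $D_i$, by Schmid's estimates \cite{Sch}. Since $mr_i\in\bZ$, we get $r_i-k_i\le1-\frac1m$.

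Now let $D_i$ be the strict transform of a divisor $\{z=0\}$ on $B$. By \eqref{L2}, integrability fails for $\sigma/z$ at a general point of this divisor. Hence $r_i\ge0$, and $\Delta$ is effective.
\end{proof}

\subsection{Proof of Theorem \ref{base}}
By Lemma \ref{charges}(2), both $\dim B$ and $m$ are bounded in terms of $\hc$. Since $K_B+L\equiv0$, Proposition \ref{cbf} gives the first assertion. If $B$ is rationally connected, then $K_B+L\sim_\bQ0$, and Theorem \ref{known}(3) applies.

Suppose that condition (1) holds. If $B$ is a curve, then it has genus at most one. Let $B$ be a surface. If $K_B\equiv0$, then $B$ is an Enriques or a bielliptic surface, and these are bounded. Otherwise, note that $M=\pi_*M'$ is nef, and that $\pi^*M-M'\ge0$ by the negativity lemma. Hence $(B,\Delta)$ is $\epsilon$-lc and $-(K_B+\Delta)\equiv M$ is nef. So Theorem \ref{known}(1) applies.

Suppose that condition (2) holds. Write $-K_B\sim_\bQ A+E$, with $A$ ample and $E\ge0$. For a small rational $t>0$, the generalized pair with boundary $(1-t)\Delta+tE$ and nef part $(1-t)M'$ is generalized $\frac\epsilon2$-lc, and its log canonical class is numerically $-tA$. The divisor $(1-t)M'+\frac t2\pi^*A$ is nef and big. So it is $\bQ$-linearly equivalent to the sum of a general ample $\bQ$-divisor and an arbitrarily small multiple of a fixed effective divisor. Add the push-forward of this sum to $(1-t)\Delta+tE$. We obtain an $\frac\epsilon3$-lc pair $(B,\Theta)$ with $-(K_B+\Theta)\equiv\frac t2A$, and Theorem \ref{known}(2) applies. \qed

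\section{Boundedness of models over bounded bases}

In this section we prove Theorem \ref{relative}. A bound for the slopes of the bundle on general curves would not suffice, because it does not control the second Chern class. We therefore bound the slopes on every curve, including those along which $W_b$ has non-isolated singularities. This is where the derivatives of $W$ along the base are used.

For massless charges, put
\[
\tau=\max_{i\ne j}\frac{q_i}{1-q_j}<1,
\]
with $\tau=0$ if $N=1$. We write $u_+=\max\{u,0\}$.

\subsection{Slopes on curves}
Let $(B,P,W)$ be a good model, and let $H$ be an ample divisor on $B$ such that $T_B(H)$ is globally generated. Let $C\to B$ be a morphism from a smooth projective curve, and put $h=H\cdot C$. The obstruction to lifting $P|_C$ to a $G$-bundle lies in $H^2(C,\bZ/d)$, so it vanishes on a cover of degree $d$. We assume that a lift has been chosen, and we let $X=\bigoplus_qX_q$ be the associated graded vector bundle on $C$.

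Let $a_1,\dots,a_N$ be the Harder--Narasimhan slopes of the bundles $X_q$, listed with multiplicity, where $a_i$ belongs to $X_{q_i}$. Then
\begin{equation}\label{sum}
\sum a_i=-L\cdot C=K_B\cdot C .
\end{equation}

\begin{prop}\label{slopes}
In this situation,
\[
\sum_{i=1}^N\Bigl(\frac{a_i}{q_i}-h\Bigr)_+\ \le\ \sum_{j=1}^N\Bigl(\frac{-a_j}{1-q_j}-h\Bigr)_+ .
\]
\end{prop}

\begin{proof}
{\bf Step 1.} We reduce to an inequality for one subbundle.

Let $X'=\bigoplus_eX'_e$, where $X'_{1-q}=X_q^\vee$. The fibrewise differential of $W$ is a polynomial map $\Phi\colon X\to X'$, whose component in $X'_e$ has weight $e$. Let $\rho_1\ge\dots\ge\rho_N$ be the numbers $a_i/q_i$ in decreasing order, and let $\rho'_1\ge\dots\ge\rho'_N$ be the numbers $-a_j/(1-q_j)$ in decreasing order. These are the ratios of slope to weight for $X$ and for $X'$.

For real $t$, let $X^{\ge t}\subset X$ and $X'^{\ge t}\subset X'$ be the sums of the Harder--Narasimhan subbundles on which this ratio is at least $t$. Then
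\[
\Phi(X^{\ge t})\subset X'^{\ge t}.
\]
Indeed, a product of symmetric powers of the bundles $X_q^{\ge t}$ of total weight $e$ has all slopes at least $et$. So it admits no non-zero map to $X'_e/X_e'^{\ge t}$.

Let $s$ be the largest index with $\rho_s>\max\{h,\rho'_s\}$. If there is none, the inequality holds term by term. Otherwise, put $t=\rho_s$. The bundle $X^{\ge t}$ has rank $s$, by the maximality of $s$, and $X'^{\ge t}$ has rank $r<s$. For $i>s$ we have $(\rho_i-h)_+\le(\rho_i'-h)_+$. It therefore suffices to prove
\begin{equation}\label{partial}
\sum_{i\le s}(\rho_i-h)\le\sum_{j\le r}(\rho'_j-h).
\end{equation}

\smallskip
{\bf Step 2.} We write \eqref{partial} as an intersection number.

Let $\mathbb G_m$ act on $X_q$ with weight $dq$, and let
\[
\bP=[(X^{\ge t}\setminus0)/\mathbb G_m]\longrightarrow C .
\]
This is a smooth Deligne--Mumford stack of dimension $s$. It has a finite cover by a projective variety, on which the intersection theory below may be carried out. Let $\xi=c_1(\OO_\bP(d))$, let $f$ be the class of a fibre, and put $\eta=\xi+hf$.

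The bundle $\bigoplus_qX_q^{\ge t}\otimes\OO_\bP(dq)$ has a nowhere vanishing tautological section. So its top Chern class is zero, which means that
\[
\xi^s=-\Bigl(\sum_{i\le s}\rho_i\Bigr)\,\xi^{s-1}f,\qquad\text{where }\xi^{s-1}f>0 .
\]
The map $\Phi$ is a section of the rank $r$ bundle
\[
\cF=\bigoplus_eX_e'^{\ge t}\otimes\OO_\bP(de),
\]
and $c_r(\cF)$ is a positive multiple of $\prod_{j\le r}(\xi+\rho'_jf)$. Hence $\eta^{s-r}c_r(\cF)$ is a positive multiple of
\[
(s-r)h+\sum_{j\le r}\rho'_j-\sum_{i\le s}\rho_i .
\]
So \eqref{partial} is equivalent to $\eta^{s-r}c_r(\cF)\ge0$.

\smallskip
{\bf Step 3.} We prove that this number is non-negative.

Let $Z\subset\bP$ be the zero locus of $\Phi$. Over a point of $Z$, all derivatives of $W$ along the fibre vanish. There, $dW$ is a cotangent vector of $B$ which is independent of the chart and has weight one. It is non-zero because the model is good. Thus $\OO_\bP(d)|_Z$ is a quotient of the pull-back of $T_B$, and so $\eta|_Z$ is nef.

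The slopes of $X_e'^{\ge t}$ are at least $et>eh$, so its $\bQ$-twist by a class of degree $-eh$ is nef. Twisting further by $e\eta$, we see that $\cF|_Z$ is nef.

The class $c_r(\cF)\cap[\bP]$ is represented by the intersection, inside $\cF|_Z$, of the normal cone of $Z$ with the zero section. By the positivity theorem of Fulton and Lazarsfeld \cite[Theorem 8.2.1]{Laz}, such a class in a nef bundle has non-negative degree against the appropriate power of an ample divisor. By continuity, the same holds for the nef class $\eta|_Z$.
\end{proof}

\begin{lem}\label{bound}
Assume in addition that the model is massless and that $H+K_B$ is nef. Then
\[
|a_i|\le\frac{N+1}{1-\tau}\,h\qquad\text{for all }i .
\]
\end{lem}

\begin{proof}
Put $S_+=\sum(a_i)_+$ and $S_-=\sum(-a_i)_+$. Proposition \ref{slopes} gives
\[
\sum_{a_i>0}\frac{a_i}{q_i}\le Nh+\sum_{a_j<0}\frac{-a_j}{1-q_j}.
\]
The two sums run over disjoint sets of indices. Multiplying by the largest $q_i$ with $a_i>0$, we get $S_+\le Nh+\tau S_-$; this is trivial if no $a_i$ is positive. By \eqref{sum}, $S_-\le S_++h$. These two inequalities bound both $S_+$ and $S_-$ by $(N+1)h/(1-\tau)$.
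\end{proof}

\subsection{Proof of Theorem \ref{relative}}
By Lemma \ref{charges}(3), we may fix the charges. After stratifying, we may assume that the bases are fibres of one smooth projective family, of relative dimension $n$. The case $n=0$ is clear. Choose a relatively very ample divisor $H$ such that, on each fibre, $T_B(H)$ is globally generated and $H\pm K_B$ are ample.

Fix a faithful representation $R$ of $\bG$, and let $\cR=P\times^{\bG}R$. As a representation of $G$, it is a summand of a sum of tensor products of copies of $U$ and $U^\vee$. By Lemma \ref{bound}, there is an integer $k$, depending only on the charges and on $R$, such that all slopes of $\cR$ on any curve $C\to B$ have absolute value at most $kH\cdot C$. This statement is unaffected by passing to a finite cover of $C$. Hence $\cR(kH)$ and $\cR^\vee(kH)$ are nef.

It follows that $c_1(\cR)H^{n-1}$ and the maximal $H$-slope of a subsheaf of $\cR$ are bounded. Suppose that $n\ge2$, and put $c_i=c_i(\cR(kH))$. The nefness of $\cR(kH)$ gives
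\[
0\le c_2H^{n-2}\le c_1^2H^{n-2},\qquad|c_1K_BH^{n-2}|\le c_1H^{n-1};
\]
see \cite{DPS}. The Hodge index inequality bounds $c_1^2H^{n-2}$. So the first three coefficients of the Hilbert polynomial of $\cR$ are bounded. Reflexive sheaves with these coefficients and the maximal slope bounded form a bounded family \cite{Mar}, \cite[Theorem 4.4]{Lan}. Thus the bundles $\cR$ are bounded.

It remains to recover $(P,W)$. Since $\bG$ is reductive, the variety $T=\GL(R)\times^{\bG}\Pi$ is affine. Embed it equivariantly as a closed subvariety of a representation $R'$ of $\GL(R)$. Given $\cR$, a pair $(P,W)$ inducing it is a section of the associated bundle with fibre $T$. This is a section of the associated vector bundle with fibre $R'$, subject to a closed condition. As $(B,\cR)$ varies in a bounded family, such sections are parametrized by a scheme of finite type. \qed

\section{Finiteness of hybrid models}

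\begin{proof}[Proof of Theorem \ref{main2}]
The bases are bounded by Theorem \ref{base}. Now apply Theorem \ref{relative}.
\end{proof}

We next describe the models over the bases that were excluded.

\begin{prop}\label{flat}
Let $(B,P,W)$ be a massless good hybrid model with $K_B\equiv0$. Then, on a finite \'etale cover of $B$, the bundle $P$ is trivial and $W$ is a constant polynomial with an isolated singularity.
\end{prop}

\begin{proof}
Let $w=W_b$ for general $b$. We first show that $w$ is stable for the action of $G$ on $\Pi$, linearized by a power of the determinant.

Take a non-trivial one-parameter subgroup of $G$ along which $w$ has a limit. After diagonalizing it, we have integers $a_i$, not all zero, such that $\sum\nu_ia_i\le0$ for every monomial $x^\nu$ of $w$. For $t>0$, let $U^{\ge t}$ be the coordinate subspace given by the indices with $a_i\ge q_it$. If $\partial_{x_j}w$ is non-zero on $U^{\ge t}$, then $(1-q_j)t+a_j\le0$. The singularity of $w$ is isolated, so at least $\dim U^{\ge t}$ partial derivatives are non-zero on $U^{\ge t}$. Thus
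\[
\#\{i: a_i/q_i\ge t\}\le\#\{j:-a_j/(1-q_j)\ge t\}.
\]
Integrating over $t>0$ and arguing as in Lemma \ref{bound}, we get $\sum(a_i)_+\le\tau\sum(-a_i)_+$. Hence $\sum a_i<0$.

By King's form of the Hilbert--Mumford criterion \cite[Proposition 2.5]{Kin}, the point $w$ has finite stabilizer, and there is a semi-invariant $g$ on $\Pi$, with character a power of $\det^d$, such that $g(w)\ne0$ and all orbits in $\Pi_g=\{g\ne0\}$ are closed.

Now $g(W)$ is a non-zero section of a power of $L$, and $L\equiv0$. So $g(W)$ vanishes nowhere. The resulting morphism from $B$ to the affine variety $\Pi_g/\!\!/G$ is constant. Hence every $W_b$ lies in the orbit of $w$, and $W$ is a reduction of $P$ to the finite stabilizer of $w$ in $\bG$. A connected component of this reduction is the required cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All charges are at most $\frac12$ by Lemma \ref{charges}(3), and one of them is smaller. So $\sum(1-2q_i)>0$ and $\dim B\le2$. The result follows from Theorem \ref{main2}(1) and Proposition \ref{flat}.
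\end{proof}

\begin{remark}\label{rest}
By Theorem \ref{relative}, a set of massless good models of fixed central charge is bounded if and only if its set of bases is bounded. For rationally connected bases, Question \ref{question} would therefore have a positive answer in every central charge if ``bounded in codimension one'' could be replaced by ``bounded'' in Theorem \ref{known}(3), for smooth varieties. This is a form of a conjecture of McKernan and Prokhorov \cite{MP04}, which we do not prove.
\end{remark}

\end{document}
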